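\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\setlist[enumerate]{label=(\alph*),itemsep=1pt}

\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}

\title{Simpler online load balancing with known makespan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online load balancing with known makespan, or bin stretching, jobs arrive one at a time and must be assigned to $m$ identical machines, and the optimal makespan is given in advance. B\"ohm, Lieskovsk\'y, Schmitt, Sgall and van Stee showed that the competitive ratio $139/93<3/2$ can be achieved for all $m\ge60000$.

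We give a short, self-contained proof of their theorem by means of a simpler algorithm, which works for all $m\ge35000$. Its first phase has one rule per item type, and its second phase consumes a sorted list of bins from both ends. The main case of the analysis is a single bin-by-bin inequality that can be checked by hand.
\end{abstract}

\section{Introduction}

In \textsc{Online Bin Stretching} an algorithm is given a number $m$ and then a sequence of items with sizes in $(0,1]$. It is promised that the whole sequence fits into $m$ bins of size~$1$. Each item must be placed irrevocably, before the next one is shown, into one of $m$ bins of size $R$. The aim is to make the \emph{stretching factor} $R$ small. Reading bins as machines and items as jobs, this is online load balancing with known optimal makespan.

The factor $3/2$ is a natural threshold. Below it, an item of size $1/2$ no longer leaves room for an item of size $1$, and neither do two items of size $1/4$. B\"ohm, Lieskovsk\'y, Schmitt, Sgall and van Stee~\cite{BLSSS} passed this threshold, reaching $139/93$ for $m\ge60000$. To our knowledge theirs is the only proof so far of a factor below $3/2$ for large $m$. Their algorithm has a starting phase with matching and swapping rules and a fill-up phase with five stages. Its analysis ends with several linear programs that are shown infeasible by a solver.

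\paragraph*{Our contribution.}
We give a simpler proof of their result, with a smaller bound on $m$.

\begin{theorem}\label{thm:main}
For every $m\ge35000$ there is a deterministic algorithm for \textsc{Online Bin Stretching} with stretching factor $139/93<1.495$.
\end{theorem}

Three changes make the proof short. First, almost all items between a quarter and three quarters of an offline bin are packed together by First Fit, and their weight is simply their size. No matching or swapping is needed. Second, the fill-up phase treats all size classes by the same three rules and has no stages. Third, a failure of that phase is described by one number, the free space in the bin where the two ends of a sorted list meet. This number determines a weighting function that yields a contradiction, in place of the linear programs.

The framework is inherited. The two-phase scheme is due to Kellerer and Kotov~\cite{KK} and was developed in~\cite{GKB,BSSV}. From~\cite{BSSV} we take the use of a list from both ends, and the weighting function that adds a bonus to items larger than half an offline bin. From~\cite{BLSSS} we take the pairing of half items on top of small items, the packing of quarter items alone and in pairs in a fixed proportion, the preference for completed bins, the volume condition that ends the starting phase, the sorting of bins by level, and much of the terminology. Our size classes are in the style of the Harmonic algorithm~\cite{LL}, and our weight $w$ is a variant of a dual feasible function of Fekete and Schepers~\cite{FS}. No result of these papers is used without proof.

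\paragraph*{History and related work.}
Azar and Regev~\cite{AR} introduced the problem, gave an algorithm with factor $13/8$, and proved a lower bound of $4/3$ for all $m\ge2$. The factor $4/3$ is tight for $m=2$~\cite{KKST}. For general $m$ the upper bound was lowered to $11/7$~\cite{KK}, to $26/17$~\cite{GKB} and to $3/2$~\cite{BSSV}. For small fixed $m$, better algorithms~\cite{three,Lie} and better lower bounds~\cite{BS,LRCB} are known, most of them found by computer search. If only the total size of the jobs is known, the best possible ratio for large $m$ is about $1.585$~\cite{AH,KKG}.

\section{Structure of the algorithm}

We scale all sizes so that an offline bin has size $372$ and an online bin has size $556$; note that $556/372=139/93$. We use the same letter for an item and its size. The \emph{level} of a bin is the total size of its items. \emph{First Fit} puts an item into the earliest opened bin in which it fits. \emph{Next Fit} keeps one current bin and replaces it when an item does not fit.

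\subsection{Item types}

The starting phase uses seven item types, and its analysis uses two weighting functions. Each type begins just above the maximum size of the previous one.

\begin{center}
\begin{tabular}{c|cc|ccc|cc}
\textbf{Supertype} & \multicolumn{2}{c|}{small} & & & & \multicolumn{2}{c}{dominant}\\ \hline
\textbf{Type} & tiny & quarter & medium & half & large & big & top\\ \hline
\textbf{Maximum size} & 89 & 95 & 183 & 189 & 278 & 366 & 372\\
\textbf{Weight $w(x)$} & 0 & 0 & $x$ & 186 & $x$ & 372 & 372\\
\textbf{Weight $w'(x)$} & 0 & 86 & $x$ & 186 & $x$ & 286 & 372
\end{tabular}
\end{center}

\begin{lemma}\label{lem:weights}
If $I$ fits into $m$ offline bins, then $w(I)\le372m$ and $w'(I)\le372m$. If the number of half items in $I$ is odd, then $w(I)\le372m-3$.
\end{lemma}

\begin{proof}
Consider one offline bin. If it has a dominant item, the other items total less than $94$. They are small and include at most one quarter item, and none if the dominant item is top. If it has two half items, the other items total less than $6$ and have no weight. If it has no dominant or half item, no item weighs more than its size. In these cases both weights are at most $372$.

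The remaining case is a bin with exactly one half item, and such a bin exists if the number of half items is odd. Its other items total less than $189$, so they include no large item and at most one medium item. Thus its $w$-weight is at most $186+183=369$. The same holds for $w'$ if there is no quarter item. Otherwise the $w'$-weight is at most the level, since a half item weighs at most $3$ more than its size and a quarter item at least $3$ less.
\end{proof}

\subsection{Bin types}

In the starting phase each bin is of one of four kinds.
\begin{description}[itemsep=2pt]
\item[Empty bins.]
\item[Bases] contain only small items. A \emph{tiny base} contains tiny items of total size at most $178$. A \emph{single} contains one quarter item and a \emph{double} contains two. Tiny bases and singles are called \emph{low bases}.
\item[Closed bins] contain a dominant item, or two half items, or medium and large items of total size more than $373$. They may still receive items.
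\item[Open bins] are the others. A \emph{half bin} contains one half item and small items of total size at most $178$. Any other open bin contains only medium and large items and has level at most $373$.
\end{description}
A bin whose first item is medium or large is called \emph{mixed}, whether it is open or closed. A low base has space for any one item or for two half items. A double has space for any item that is not top. A closed bin has $w$-weight at least $372$.

We write $q_1$, $q_2$ and $c$ for the current numbers of singles, doubles and closed bins, and $n$ for the number of bins that are bases or empty.

\subsection{Phases}

Let $W$ be $372m$ minus the total size packed so far. It bounds the total size of the items still to come. Put
\[
\Phi=278n-W .
\]
The algorithm begins in the \emph{starting phase} and moves to the \emph{fill-up phase} as soon as $\Phi\ge3100$ holds after packing an item. From then on it suffices to add $278$, half an online bin, to almost every base and empty bin.

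Initially $\Phi<0$. Since $n$ never increases, an item raises $\Phi$ by at most $372$. Hence
\begin{equation}\label{eq:switch}
3100\le\Phi<3472\qquad\text{when the fill-up phase begins.}
\end{equation}
To account for $\Phi$ bin by bin, define the \emph{credit} $\gamma(B)$ as the level of $B$ minus $94$ if $B$ is a base or empty, and as the level minus $372$ otherwise. Then $\Phi=\sum_B\gamma(B)$.

\subsection{Proof overview}

Section~\ref{sec:start} describes the starting phase. In Section~\ref{sec:prop} we show that all but seven bins have guaranteed credit whenever a low base exists, and that doubles never block too many top items. It follows that the starting phase can run out of empty bins only when there are no bases, and then a weight argument finishes the input (Section~\ref{sec:succ}). Section~\ref{sec:fill} describes the fill-up phase, and Section~\ref{sec:ana} shows that it packs all remaining items.

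\section{Algorithm in the starting phase}\label{sec:start}

A small item goes into a closed bin if it fits into one. In all other cases an item is packed by the first available option for its type.
\begin{description}[itemsep=2pt]
\item[Tiny:] First Fit on the tiny bases, up to level $178$; an empty bin.
\item[Quarter:] a single, provided $q_1\ge2.6(q_2+c)+100$; an empty bin.
\item[Medium or large:] First Fit on all mixed bins, open or closed; an empty bin.
\item[Half:] the half bin; a low base; an empty bin.
\item[Big:] a double; a low base; an empty bin.
\item[Top:] a low base; an empty bin.
\item[Last resort:] if no option is available, any open bin in which the item fits.
\end{description}

\section{Properties of the bins in the starting phase}\label{sec:prop}

The statements of this section hold at any moment up to and including the end of the starting phase, provided the last resort has not been used. We will see that once it is used, the fill-up phase never begins.

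\subsection{Initial observations}

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item At most two tiny bases have level below $356/3$.
\item At most one closed mixed bin has no large item and level below $417$.
\item At most two mixed bins are open. If there are two, their levels sum to more than $556$ and the later one consists of one large item. At most three bins are open in total.
\item $q_1\le2.6(q_2+c)+101$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take the first tiny base of level below $356/3$. Every item in a later tiny base was rejected by it and so exceeds $178/3$. Every tiny base but the last has rejected a tiny item and so contains at least two items. Thus only the last one can also have level below $356/3$.

(b) Take the first such bin. Every medium item in a later mixed bin exceeds $556-417=139$. A closed mixed bin without a large item has at least three medium items, so a later one has level above $417$.

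(c) An open mixed bin accepts every medium item, as $373+183=556$. Hence a later open mixed bin contains only large items, and exactly one because it is open. That item did not fit into the earlier bin. A bin with one large item accepts every medium or large item, so there is no third open mixed bin. The rule for half items keeps at most one half bin.

(d) The number $q_2+c$ never decreases, and $q_1$ increases only when $q_1<2.6(q_2+c)+100$.
\end{proof}

\subsection{Packing guarantees when a low base exists}\label{sec:regular}

Suppose that a low base exists now. Let $t$ be the moment just after a small item was last packed into a base or an empty bin. We define seven disjoint sets of bins. Their members are \emph{regular}, and all other bins are \emph{exceptional}.

\begin{center}
\begin{tabular}{clc}
Set & Members & Credit now at least\\ \hline
$\cT$ & tiny bases of level at least $356/3$ at time $t$, not open now & $74/3$\\
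$\cS$ & singles at time $t$, not open now & $-5$\\
$\cD$ & doubles at time $t$ & $84$\\
$\cC$ & bins closed at time $t$ & $89$\\
$\cL$ & other closed mixed bins with a large item & $1$\\
$\cM$ & other closed mixed bins with no large item and level at least $417$ & $45$\\
$\cE$ & bins that are empty now & $-94$
\end{tabular}
\end{center}

\begin{lemma}\label{lem:regular}
Each bin of $\cT\cup\cS\cup\cD$ is either unchanged since time $t$ or has been closed by a dominant item or two half items. The credits are as listed, at most seven bins are exceptional, and
\begin{equation}\label{eq:ratio}
|\cS|\le2.6\,(|\cD|+|\cC|)+101 .
\end{equation}
\end{lemma}

\begin{proof}
No base has received a small item since $t$, and doubles do not receive half items. This gives the first claim. Closing a base adds more than $278$ to its level, so a bin of $\cT\cup\cS\cup\cD$ that had level $\ell$ at time $t$ has credit at least $\ell-94$. The small item packed at time $t$ fitted into no closed bin, so the bins of $\cC$ have level above $556-95=461$. The other credits follow from the definitions, and~\eqref{eq:ratio} is Lemma~\ref{lem:basic}(d) at time $t$.

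No low base has been created after $t$, so one has existed ever since $t$. Therefore no half or dominant item has gone into an empty bin, and every bin that was empty at time $t$ is now empty or mixed. An exceptional bin is thus one of the two tiny bases of Lemma~\ref{lem:basic}(a) at time $t$, the half bin at time $t$, one of the three bins open now, or the bin of Lemma~\ref{lem:basic}(b).
\end{proof}

\begin{corollary}\label{cor:empty}
If a low base exists and $\Phi<3100$, then some bin is empty.
\end{corollary}

\begin{proof}
Suppose $\cE=\emptyset$. The credit is at least $1-6$ on $\cS$, at least $1+2.6\cdot6$ on $\cD\cup\cC$, at least $1$ on the other regular bins, and at least $-372$ on exceptional bins. By~\eqref{eq:ratio},
\[
\Phi\ge(m-7)-6\cdot101-7\cdot372>3100 . \qedhere
\]
\end{proof}

\subsection{Weight and size guarantees when a double exists}

\begin{lemma}\label{lem:double}
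Suppose that a double exists, and let $I$ be the set of items packed so far.
\begin{enumerate}
\item $w'(I)\ge372(c+q_2)+8256$.
\item If a low base exists as well, then $W\le372n-393q_2-4700$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t'$ be the moment just after a double was last created. Let $\cQ$ be the set of singles at time $t'$, and let $k\ge q_2$ be the number of bins that were doubles or closed at time $t'$. The rule for quarter items gives $|\cQ|\ge2.6k+96$. A double has existed ever since $t'$, so every big item after $t'$ went into a double.

(a) Each of the $k$ bins has $w'$-weight at least $172=372-200$. Any other bin that is closed now has no big item, so its non-small items alone have $w'$-weight at least $372$. Adding the quarter items that were in $\cQ$ at time $t'$, we obtain
\[
w'(I)\ge372(c+q_2)-200k+86(2.6k+96)\ge372(c+q_2)+8256 .
\]

(b) Note that $t'\le t$. A bin of $\cQ\cup\cS$ that is closed now was closed after $t'$, by a top item or two half items. Its level therefore exceeds $89+366=372+83$. All other regular closed bins have positive credit, that is, level above $372$. Now count $372$ for each of the $m-n$ open or closed bins, $178$ for each double, and in addition $83$ for each bin of $\cQ$. This overestimates only exceptional bins, each by at most $455$. Hence
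\[
372m-W\ge372(m-n)+178q_2+83(2.6q_2+96)-7\cdot455 ,
\]
which implies the claim.
\end{proof}

\section{The starting phase succeeds}\label{sec:succ}

\begin{theorem}\label{thm:start}
Every item that arrives in the starting phase is packed. If the last resort is used, the fill-up phase never begins.
\end{theorem}

\begin{proof}
Let $y$ be the first item that needs the last resort. When it arrives, no bin is empty. By Corollary~\ref{cor:empty} there is no low base. There is no double either, since otherwise $c+q_2\ge m-3$ and Lemma~\ref{lem:double}(a) contradicts Lemma~\ref{lem:weights}. So $n=0$, and $\Phi=-W\le0$ from now on.

At least $m-3$ bins are closed. Every small item fits into one of them, because $461(m-3)>372m$. Thus $y$ is not small. It remains to show that $y$ fits into an open bin and that all later items are small. For the latter it suffices that the $w$-weight of the input up to $y$ exceeds $372m-91$, since every non-small item weighs more than $95$.

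Let $h\in\{0,1\}$ be the number of half bins, and let $\Delta$ be the sum of $372-\text{level}$ over the open mixed bins. The items before $y$ have $w$-weight at least $372m-\Delta-186h$, and the number of half items among them has the parity of $h$.

\emph{Suppose $y$ is medium or large.} Lemma~\ref{lem:weights} gives $y\le\Delta+183h$. Since $y$ fits into no mixed bin, Lemma~\ref{lem:basic}(c) shows that at most one mixed bin is open. If there is one, its level is $372-\Delta$, so $y>\Delta+184$, a contradiction. Hence $\Delta=0$, $h=1$ and $y\le183$. The item fits into the half bin, whose level is at most $178+189=367$. The weight including $y$ exceeds $372m-186+95=372m-91$.

\emph{Suppose $y$ is half or dominant.} If $y$ is half, then $h=0$, the number of half items becomes odd, and Lemma~\ref{lem:weights} gives $186\le\Delta-3$. If $y$ is dominant, the lemma gives $372\le\Delta+183h$. Either way $\Delta\ge189$. Two open mixed bins would give $\Delta<744-556=188$. So there is exactly one, its level is at most $183$, and $y$ fits into it. That level exceeds $95$, so $\Delta<277$. The weight including $y$ is at least $372m-\Delta+186>372m-91$.
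\end{proof}

\section{The fill-up phase}\label{sec:fill}

From here on, bin types, credits, the sets of Section~\ref{sec:regular} and the numbers $n$, $q_2$, $c$, $W$, $\Phi$ refer to the beginning of the fill-up phase. Open and closed bins are not used again. The \emph{room} of a base is $556$ minus its level at that moment. A double has room in $[366,378)$, a low base has room at least $378$, and a single has room at least $461$.

We put all bases into a \emph{list}, in order of non-decreasing room. A bin leaves the list when it receives an item. Once the list is empty, all further items are packed by Next Fit into the bins that are still empty. Until then we proceed as follows.

An item of size at most $366/5$ is \emph{sand}. Sand is packed by Next Fit into bins taken from the front of the list. Such a bin is \emph{finished} when Next Fit replaces it.

Any other item $x$ has a \emph{class} $i\in\{1,\dots,5\}$, the least integer with $ix>366$. It is packed by the first of the following rules that applies. Each rule keeps separate bins for each class.

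\begin{description}[itemsep=3pt]
\item[Rule 1 (back bins).] Let $B$ be the unfinished back bin of class $i$ or, if there is none, the last bin of the list. If $ix$ is at most the room of $B$, pack $x$ into $B$. A back bin is finished when it has received $i$ items.
\item[Rule 2 (fresh bins).] If $i=1$ or $(i-1)x\le278$, pack $x$ into the unfinished fresh bin of class $i$ or, if there is none, into an empty bin if one exists. A fresh bin is finished when it has received one item if $i=1$, and $2(i-1)$ items otherwise.
\item[Rule 3 (front bins).] If $i\ge2$, pack $x$ into the unfinished front bin of class $i$ or, if there is none, into the first bin of the list. A front bin is finished when it has received $i-1$ items.
\end{description}

The bins used for sand are also called front bins. No bin overflows; for Rule~3 this holds because $(i-1)x\le366$. The algorithm can fail in only two ways: on an item of class~$1$ while the list is nonempty, or by running out of bins after the list has become empty. In both cases no empty bin is left.

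\begin{observation}\label{obs:finished}
A finished back or fresh bin has received more than $366$ in this phase, and a finished sand bin more than $292$. At any time at most $11$ bins are unfinished: four back bins (classes $2$--$5$), three fresh bins (classes $2$--$4$) and four front bins (classes $3$--$5$ and sand).
\end{observation}

\section{Analysis of the fill-up phase}\label{sec:ana}

Suppose for a contradiction that the algorithm fails in the fill-up phase.

\subsection{Easy cases}

\begin{lemma}\label{lem:nextfit}
There is no moment at which the list is empty and an empty bin remains.
\end{lemma}

\begin{proof}
Suppose there is one. Then an empty bin was always available to Rule~2, so Rule~3 packed only items with $(i-1)x>278$. With Observation~\ref{obs:finished}, every finished bin has received more than $278$. In the final run of Next Fit any two consecutive bins contain more than $556$, and so do the last bin and the unpacked item together. These bins therefore average more than $278$ if we count that item. The items of this phase total more than $278(n-11)>278n-3100\ge W$, which is impossible.
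\end{proof}

Since $n>0$ by~\eqref{eq:switch}, the list is nonempty initially, and every bin that was empty has become a fresh bin by the time of the failure. Let $B^*$ be the last bin of the list at that time or, if the list is empty, the bin that left it last. Let $\rho$ be the room of $B^*$.

\begin{observation}\label{obs:meet}
All bins after $B^*$ in the initial list are back bins, and all front bins have room at most $\rho$. If Rule~1 is tried for an item $x$ of class $i$ and does not apply, then $x>\rho/i$.
\end{observation}

\begin{proof}
The list shrinks only at its ends and contains $B^*$ as long as it is nonempty. So the bin $B$ examined by Rule~1 is $B^*$ or comes after it, and its room is at least $\rho$.
\end{proof}

\begin{lemma}\label{lem:notdouble}
$B^*$ is not a double.
\end{lemma}

\begin{proof}
Suppose it is. Then every low base is a back bin, so the $n-q_2$ low bases and empty bins have all become back or fresh bins. At most seven of them are unfinished, and the others have received more than $366(n-q_2-7)$ in total.

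If a low base exists, we combine Lemma~\ref{lem:double}(b) with $W\le278n$ and get
\[
W\le\tfrac{14}{15}(372n-393q_2-4700)+\tfrac1{15}\cdot278n\le366(n-q_2)-4000 .
\]
This is less than $366(n-q_2-7)$, a contradiction.

If no low base exists, then at least $m-c-q_2-3$ bins were empty, and at least $m-c-q_2-6$ of them are finished fresh bins. Depending on its class, such a bin contains a top item, two half or large items, four items in $(122,139]$, or six items in $(91.5,278/3]$. In each case its $w'$-weight is at least $372$. By Lemma~\ref{lem:double}(a) the input has $w'$-weight at least $372(m-6)+8256>372m$, contradicting Lemma~\ref{lem:weights}.
\end{proof}

\subsection{All items are packed}

We are left with the case that $B^*$ is a low base. Then Lemma~\ref{lem:regular} applies and $\rho\ge378$. By Observation~\ref{obs:meet}, Rule~1 packs every item of class $1$ that arrives while the list is nonempty. Hence the list is empty at the failure, and no fresh bin has class $1$.

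\paragraph*{The weighting function.}
Define
\[
(s,\lambda)=
\begin{cases}
(s_0,\ s_0/3)\ \text{ with } s_0=\min\{\rho/2,\ 656/3\} & \text{if }\rho<461,\\
(230,\ 62) & \text{if }\rho\ge461,
\end{cases}
\qquad
\kappa=\frac{2s+\lambda-373}{94}.
\]
In both cases
\begin{equation}\label{eq:param}
189\le s\le\rho/2,\qquad s+\lambda\le\min\{2\rho/3,\ 292\},\qquad 0<\lambda<73,\qquad 0<\kappa<1.6 .
\end{equation}
Let $g(x)=x+\lambda$ if $x>186$, and $g(x)=x$ otherwise. An offline bin has $g$-weight at most $372+\lambda$. For an online bin $B$ with its final contents, put
\[
u(B)=g(B)-372-\lambda,\qquad \beta(B)=u(B)+\kappa\,\gamma(B).
\]
Then $\sum_B u(B)\le0$, and~\eqref{eq:switch} gives
\begin{equation}\label{eq:upper}
\sum_B\beta(B)\le\kappa\,\Phi<5600 .
\end{equation}
We show that the average of $\beta$ is about $1$ or more, which contradicts~\eqref{eq:upper}.

\begin{lemma}\label{lem:gain}
A finished front bin has received $g$-weight at least $s+\lambda$ in this phase, and a finished fresh bin at least $2(s+\lambda)$.
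\end{lemma}

\begin{proof}
For sand this follows from Observation~\ref{obs:finished} and $s+\lambda\le292$. Any other item in these bins has a class $i\ge2$ and exceeds $\rho/i$. If $i=2$, it exceeds $s>186$ and so weighs more than $s+\lambda$. If $i\ge3$, then $i-1$ such items total more than $2\rho/3\ge s+\lambda$. A front bin receives $i-1$ items and a fresh bin twice as many.
\end{proof}

Call a bin \emph{good} if it is regular and is not one of the unfinished bins. At most $7+11=18$ bins are not good.

\begin{lemma}\label{lem:table}
Good bins satisfy the following lower bounds.
\begin{center}
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{c|c|ccc|cc}
 & & \multicolumn{3}{c|}{$\rho<461$} & \multicolumn{2}{c}{$\rho\ge461$}\\
Set & $\gamma$ & $u$ & $\beta$ at $s=189$ & $\beta$ at $s=656/3$ & $u$ & $\beta$\\ \hline
$\cT$ & $74/3$ & $184-s$ & $12$ & $1$ & $-70/3$ & $15$\\
$\cS$ & $-5$ & $-5$ & $-9$ & $-13$ & $-53$ & $-61$\\
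$\cD$ & $84$ & $s-194$ & $55$ & $147$ & $36$ & $169$\\
$\cC$ & $89$ & $89-\lambda$ & $90$ & $146$ & $27$ & $168$\\
$\cL$ & $1$ & $1$ & $1$ & $2$ & $1$ & $2$\\
$\cM$ & $45$ & $45-\lambda$ & $14$ & $37$ & $-17$ & $54$\\
$\cE$ & $-94$ & $2s+\lambda-372$ & $1$ & $1$ & $150$ & $1$
\end{tabular}
\end{center}
In particular, for some $b\in\{14,62\}$, good bins have $\beta\ge1-b$ in $\cS$, $\beta\ge1+2.6b$ in $\cD\cup\cC$, and $\beta\ge1$ otherwise.
\end{lemma}

\begin{proof}
The column $\gamma$ comes from Lemma~\ref{lem:regular}. For bins of $\cC\cup\cM$ we have $u\ge\gamma-\lambda$. A bin of $\cL$ contains an item larger than $186$, so $u\ge\gamma$. The bins of $\cE$ are covered by Lemma~\ref{lem:gain}.

Let $B$ be a good bin of $\cT\cup\cS\cup\cD$, and let $\ell$ be its level at time $t$. If $B$ is a front bin, then $u(B)\ge\ell+s-372$ by Lemma~\ref{lem:gain}. Otherwise $B$ is a back bin, or it was closed by a dominant item or two half items. It has then gained $g$-weight at least $\min\{366,\,278+\lambda\}=278+\lambda$, and so $u(B)\ge\ell-94$. Thus $u(B)\ge\ell+s-372$ holds in all cases. This gives the bounds on $u$ for $\cD$ and, when $\rho\ge461$, for $\cT$ and $\cS$.

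Now let $\rho<461$. By Observation~\ref{obs:meet} no single is a front bin, so $u\ge89-94$ on $\cS$. A front bin in $\cT$ has $\ell\ge\max\{556-\rho,\ 356/3\}=556-2s$, so $u\ge184-s$. The other bins of $\cT$ have $u\ge74/3>184-s$.

The three columns for $\beta$ are obtained by substituting $\kappa=68/94$, $1235/846$ and $149/94$, respectively, and rounding down. For $\rho<461$ the bound on $u+\kappa\gamma$ in each row is an affine function of $s\in[189,656/3]$, so it suffices to check the two endpoints. We take $b=14$ if $\rho<461$ and $b=62$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:start} a failure can occur only in the fill-up phase, and by Lemmas~\ref{lem:nextfit} and~\ref{lem:notdouble} only in the case considered in this subsection. Removing the at most $11$ unfinished bins leaves~\eqref{eq:ratio} valid with $130$ in place of $101$. By Lemma~\ref{lem:table}, the sum of $\beta$ over the good bins is therefore at least $m-18-62\cdot130$. Every other bin has $\beta\ge-372-73-1.6\cdot372>-1041$. Hence
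\[
\sum_B\beta(B)\ge m-18-62\cdot130-18\cdot1041=m-26816 .
\]
For $m\ge35000$ this contradicts~\eqref{eq:upper}. So the algorithm packs every item.
\end{proof}

\end{document}
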